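\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Cov}{\operatorname{Cov}}

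\title[Antichain numbers of $\PP(\omega)/\Z$ and the Calkin algebra]{On antichain numbers of the algebra $\PP(\omega)/\Z$\\ and the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the antichain number $\aaa(\Z)$ of the quotient of $\PP(\omega)$ by the density zero ideal. Farkas and Soukup proved that $\bbb\leq\aaa(\Z)\leq\aaa$, which left open whether $\aaa(\Z)$ is simply $\aaa$. We show that $\aaa(\Z)=\omega_1<\aaa=\omega_2$ is consistent. In our model the antichain number of every tall density ideal is $\omega_1$, and that of every $F_\sigma$-ideal is $\omega_2$. We also show that in this model the Calkin algebra has a maximal orthogonal family of projections of size $\omega_1$, so that $\aaa^*<\aaa$ is consistent.
\end{abstract}
\maketitle

\section{Introduction}

A quotient of $\PP(\omega)$ by a definable ideal has its own versions of the classical cardinal invariants, and a basic task is to decide which of them are new. This article deals with that task for the \emph{antichain number} $\aaa(\J)$. Stepr\=ans \cite{Steprans}, Brendle \cite{BrendleSlides} and Cie\'slak \cite{Cieslak} found Borel ideals for which $\aaa(\J)<\aaa$ is consistent. In each case this was done by pushing $\aaa(\J)$ below $\bbb$. That cannot be done for analytic $P$-ideals, by a theorem of Farkas and Soukup \cite{FS}. For the \emph{density zero ideal} $\Z$ they proved $\bbb\leq\aaa(\Z)\leq\aaa$, and the problem remained whether $\aaa(\Z)=\aaa$ holds in ZFC. We will show that it does not. To our knowledge, this is the first separation of $\aaa$ from the antichain number of an analytic $P$-ideal, and the first separation of the antichain numbers of two such ideals. The same model will satisfy $\aaa^*<\aaa$, where $\aaa^*$ is Wofsey's analogue of $\aaa$ for the \emph{Calkin algebra}.\\

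Ideals on countable sets contain all finite sets and are proper, except that the ideal generated by a given family may be improper. A \emph{$\J$-antichain} is a family of sets outside $\J$ whose pairwise intersections are in $\J$. We use the following invariants:
\begin{itemize}
\item[--] $\aaa(\J)$ is the least size of an uncountable maximal $\J$-antichain (it is denoted by $\bar\aaa(\J)$ in \cite{FS}), and $\aaa=\aaa(\Fin)$,
\item[--] $\bbb$ is the least size of a $\leq^*$-unbounded subset of $\omega^\omega$,
\item[--] $\sss$ is the least size of a splitting family.
\end{itemize}
Power sets of countable sets carry the Cantor topology. Inclusions and unions of sequences of sets are taken coordinatewise. A subset of a finite product of power sets is \emph{hereditary} if it is closed downwards under inclusion. A point belongs to a closed hereditary set if and only if all sequences of finite sets below it do. Closed sets and $F_\sigma$-ideals are reinterpreted in forcing extensions through their codes.

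\subsection{$F_\sigma$-ideals}
The ideal generated by countably many closed sets is $F_\sigma$. We will also use the following description.

\begin{theorem}(Mazur; \cite{Mazur})\label{mazur}
An ideal is $F_\sigma$ if and only if it has the form $\Fin(\phi)=\{X:\phi(X)<\infty\}$ for a lower semicontinuous submeasure $\phi$ which is finite on finite sets.
\end{theorem}

By rounding up we may take the finite values of $\phi$ to be integers. Note that every $F_\sigma$-ideal is a countable union of closed hereditary sets.

\subsection{Density ideals}
Let $(J_n)_{n\in\omega}$ be a partition of $\omega$ into finite sets and let $\mu_n$ be a probability measure concentrated on $J_n$. The associated \emph{density ideal} is $\{X:\lim_n\mu_n(X)=0\}$. It is tall exactly when $\max_{i}\mu_n(\{i\})\to0$. Put $I_n=[2^n,2^{n+1})$. The main example is
\[
\Z=\{X\subseteq\omega:|X\cap n|/n\to0\}=\{X\subseteq\omega:|X\cap I_n|/2^n\to0\}.
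\]

\subsection{The Calkin algebra}
Two projections on $\ell^2$ are \emph{almost orthogonal} if their product is compact, that is, if they are orthogonal in the Calkin algebra. Following Wofsey \cite{Wofsey} (see also \cite{Bice}), let $\aaa^*$ be the least size of an infinite maximal almost orthogonal family of projections of infinite rank. This cardinal is uncountable. Indeed, given almost orthogonal $P_n$ of infinite rank, choose orthonormal $x_n\in\ran P_n$ with $\|P_mx_n\|<2^{-n}$ for $m<n$, and project onto their closed span.

\section{Antichain numbers of $\PP(\omega)/\Z$}

We first recall what is known about the position of $\aaa(\J)$ relative to $\aaa$.

\begin{theorem}
The inequality $\aaa(\J)<\bbb$ is consistent when $\J$ is:
\begin{itemize}
\item[--] the nowhere dense ideal (Stepr\=ans; \cite{Steprans}),
\item[--] the ideal $\mathcal{ED}_{fin}$ (Brendle; \cite{BrendleSlides}),
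\item[--] the van der Waerden ideal or the linear growth ideal (Cie\'slak; \cite{Cieslak}).
\end{itemize}
\end{theorem}

\begin{theorem}(Farkas, Soukup; \cite{FS})\label{fs}
$\bbb\leq\aaa(\J)$ for every analytic $P$-ideal $\J$, and $\aaa(\J)\leq\aaa$ for every density ideal $\J$.
\end{theorem}

\begin{theorem}(Raghavan, Stepr\=ans; \cite{RS})\label{rs}
$\min\{\aaa,\sss\}\leq\aaa(\Fin\times\Fin)\leq\aaa$.
\end{theorem}

Our main result shows that the upper bound in Theorem \ref{fs} can be strict, and that the lower bound in Theorem \ref{rs} has no counterpart for $\Z$.

\begin{theorem}\label{main}
Assume GCH. There is a ccc forcing extension in which:
\begin{itemize}
\item[--] $\aaa(\J)=\omega_1$ for every tall density ideal $\J$,
\item[--] $\aaa^*=\omega_1$,
\item[--] $\aaa(\J)=\sss=\ccc=\omega_2$ for every $F_\sigma$-ideal $\J$.
\end{itemize}
In particular, $\bbb=\aaa(\Z)=\aaa^*<\aaa$ is consistent relative to ZFC.
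\end{theorem}

The plan of the proof resembles that of \cite[Section 4]{Cieslak}, which builds on Brendle's argument for $\mathcal{ED}_{fin}$. There, an antichain of size $\omega_1$ is kept maximal along a finite support iteration of Hechler forcing. Ranks on stems, which go back to Baumgartner and Dordal \cite{BD}, reduce a name to countably many ground model requirements about finite blocks, and the resulting property is carried through limit stages. By Theorem \ref{fs} we must keep $\bbb$ small, so we use Mathias forcing with ultrafilters. The ultrafilters will be built so that a rank argument works.

We borrow two ideas. The first model of $\bbb<\aaa$ is due to Shelah \cite{Shelah}, and destroying a m.a.d. family with an ultrafilter assembled from compact pieces is Brendle's method \cite{BrendleMob} (see also \cite{BBT,GK}). Our antichain is added by a variant of Hechler's poset for almost disjoint families \cite{Hechler}. Such a generic family was used for projections in \cite{Wofsey}, and its maximality modulo finite sets was preserved along iterations in \cite{BF,BCM}. Here we have to destroy that maximality while preserving maximality modulo $\Z$. This is possible because two disjoint sets can each take half of the same interval $I_n$, whereas they cannot share a point.

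\section{Generic almost disjoint family}

One family will serve both for $\Z$ and for $\aaa^*$. Let $\Sph$ be the countable set of unit vectors of $\ell^2$ with finite support and algebraic coordinates, and let $W$ be the disjoint union of $\omega$ and $\Sph$. For $v,v'\in W$ write $v\perp v'$ if either they are orthogonal vectors, or they are distinct and at least one is in $\omega$. This relation is symmetric and irreflexive. Sets $B,B'\subseteq W$ are \emph{orthogonal}, written $B\perp B'$, if $v\perp v'$ for all $v\in B$ and $v'\in B'$. Let $B^\perp=\{v\in W:\{v\}\perp B\}$.

Fix an enumeration of $W$ in type $\omega$. By $B-k$ we denote $B$ without the first $k$ elements of $W$, and we apply this coordinatewise to sequences of sets. A \emph{block} of length $r$ is a sequence of $r$ finite subsets of $W$. The block with all terms empty is denoted by $\emptyset$.

\begin{definition}
The forcing $\mathbb{H}$ consists of finite partial functions $p$ from $\omega_1$ to $[W]^{<\omega}$. We put $q\leq p$ if $\dom p\subseteq\dom q$, $p(\xi)\subseteq q(\xi)$ for $\xi\in\dom p$, and
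\[
q(\xi)\setminus p(\xi)\perp q(\eta)\quad\text{for all distinct }\xi,\eta\in\dom p.
\]
\end{definition}

Two conditions which agree on their common domain are compatible, so $\mathbb H$ is ccc. Let $V_0=V[G]$ be an $\mathbb H$-extension of a model of GCH. Put $A_\xi=\bigcup\{p(\xi):p\in G,\ \xi\in\dom p\}$.

The letters $E,F$ denote finite subsets of $\omega_1$, and $A_E=\bigcup_{\xi\in E}A_\xi$. An \emph{$r$-tuple} is an injective sequence $a\in\omega_1^r$, and $A_a=(A_{a(i)})_{i<r}$. A tuple is \emph{above $\delta$} if all its terms are at least $\delta$. Tuples are \emph{disjoint} if their ranges are.

\begin{lemma}\label{generic}
The following hold:
\begin{enumerate}
\item if $E\cap F=\emptyset$, then $A_E\subseteq^*A_F^\perp$,
\item for every $E$ and finite $z\subseteq W$ there is a finite $y\subseteq A_E$ with $A_E\setminus y\perp y\cup z$,
\item every $A_\xi$ contains infinitely many intervals $I_n$ and infinitely many vectors.
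\end{enumerate}
\end{lemma}
\begin{proof}
If $p\in G$ and $\xi\neq\eta$ are in $\dom p$, then $A_\xi\setminus p(\xi)\perp A_\eta$. This gives (1). For (2), take a condition $p$ with $E\subseteq\dom p$, let $y=\bigcup_{\xi\in E}p(\xi)$, and add a new coordinate with value $y\cup z$. The resulting condition forces that $y$ works. Item (3) follows by density, as a finite subset of $W$ is orthogonal to almost all $I_n$ and almost all standard basis vectors.
\end{proof}

In (2) we necessarily have $z\cap A_E\subseteq y$. Applying (2) repeatedly, we see that every subset of $A_E$ is a union of pairwise orthogonal finite sets. Also, $A_E\subseteq^*\{v\}^\perp$ for every $v\in W$.

\begin{lemma}\label{closure}
In $V_0$, let $\T$ be an uncountable family of pairwise disjoint $r$-tuples. There is $F$ such that, for every block $y$ of $r$ pairwise orthogonal subsets of $A_F^\perp$, there is $a\in\T$ with $y\subseteq A_a$.
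\end{lemma}
\begin{proof}
Let $p$ force that $\dot\T$ is such a family. For $\alpha<\omega_1$ choose $p_\alpha\leq p$ and pairwise disjoint tuples $a_\alpha$ with $p_\alpha\Vdash a_\alpha\in\dot\T$ and $\ran a_\alpha\subseteq\dom p_\alpha$. After thinning out, the domains form a $\Delta$-system whose root $R$ is disjoint from all $a_\alpha$, and neither $p_\alpha|_R$ nor $z=\bigcup\{p_\alpha(\eta):\eta\in\dom p_\alpha\setminus R\}$ depends on $\alpha$. We claim that $p_0$ forces that $F=\dom p_0$ works.

Let $q\leq p_0$ force that $y$ is a block as in the statement. Then each $y_i$ is orthogonal to $q(\eta)$ for $\eta\in F$, and hence to $z$. Choose $\alpha$ with $\dom p_\alpha\cap\dom q=R$. Let $q'$ agree with $q$ on $\dom q$ and with $p_\alpha$ on $\dom p_\alpha\setminus R$, except that $y_i$ is added to the coordinate $a_\alpha(i)$ for each $i<r$. Clearly $q'\leq q$. For $\xi\in R$, the set $q(\xi)\setminus p_0(\xi)$ is orthogonal to $q(\eta)$ for $\eta\in R\setminus\{\xi\}$, to $z$, and to all $y_i$. Each $y_i$ is orthogonal to $q(\eta)$ for $\eta\in R$, to $z$, and to the other $y_j$. Thus $q'\leq p_\alpha$, and $q'$ forces $y\subseteq A_{a_\alpha}$.
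\end{proof}

Lemma \ref{closure} implies that the sets $A_\xi\cap\omega$ form a m.a.d. family, so it has to fail in the final model. We will isolate two consequences of it which can be preserved.

\subsection{Patterns and ranks}

\begin{definition}
A set $L\subseteq W$ is \emph{carried by} $E$ if $L\subseteq A_E^{\perp\perp}$ and $L\subseteq^*\{v\}^\perp$ for all $v\in W$. A \emph{pattern carried by $E$} is a sequence $t=(t_i)_{i<r}\in V_0$ of sets carried by $E$ such that, for some $k$, the sets $t_i-k$ are pairwise orthogonal. A pattern \emph{avoids $F$} if it is carried by a finite set disjoint from $F$.
\end{definition}

Patterns are taken from $V_0$ even when we work in a larger model. For every tuple $a$, the sequence $A_a$ is a pattern carried by $\ran a$. Patterns may be permuted and padded with empty sets. The empty pattern avoids every $F$.

\begin{lemma}\label{patterns}
Let $E\cap E'=\emptyset$. If $L$ is carried by $E$, then $L\subseteq^*A_{E'}^\perp$. If $t,t'$ are patterns of the same length, carried by $E$ and $E'$ respectively, then $t\cup t'$ is a pattern carried by $E\cup E'$.
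\end{lemma}
\begin{proof}
The set $L$ is orthogonal to $A_{E'}\cap A_E^\perp$, and almost all of $L$ is orthogonal to the finite set $A_{E'}\setminus A_E^\perp$. This proves the first claim. Hence for large $k$ each $t_i-k$ is contained in $A_{E'}^\perp$, and so it is orthogonal to every $t'_j$. The second claim follows.
\end{proof}

\begin{definition}
Let $C\subseteq\PP(W)^r$ be closed and hereditary. The \emph{$F$-rank for $C$} of a block $y$ is defined by recursion:
\begin{itemize}
\item[--] $y$ has rank $0$ if $y\notin C$,
\item[--] $y$ has rank $\gamma>0$ if it has no smaller rank and there is a pattern $t$ avoiding $F$ such that, for every $k$, there is a block $z\subseteq t-k$ for which $y\cup z$ has rank less than $\gamma$.
\end{itemize}
We call $C$ \emph{small} if $\emptyset$ has an $F$-rank for every $F$.
\end{definition}

The blocks with no $F$-rank form the largest family $\mathcal O\subseteq C$ of blocks such that
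\begin{equation}\label{unranked}
\begin{gathered}
\text{for every $y\in\mathcal O$ and every pattern $t$ avoiding $F$ there is $k$}\\
\text{such that $y\cup z\in\mathcal O$ for all blocks $z\subseteq t-k$.}
\end{gathered}
\end{equation}
Ranks are absolute between extensions of $V_0$. Closed hereditary subsets of small sets are small. Our first property is the following.

\begin{itemize}
\item[$(*)_1$] For $r\geq1$, no small $C\subseteq\PP(W)^r$ contains $A_a$ for uncountably many pairwise disjoint $r$-tuples $a$.
\end{itemize}

Equivalently, for every small $C$ there is $\delta<\omega_1$ such that $A_a\notin C$ for all $a$ above $\delta$.

\subsection{Weights}
We attach to each $B\subseteq W$ a function $\lambda_B:\Omega\to[0,1]$, where $\Omega$ is a countable set with a countably generated ideal $\N$. There are two cases, and all statements below refer to both.\\

\textbf{Density case}: $\Omega=\omega$, $\N=\Fin$ and $\lambda_B(n)=|B\cap I_n|/2^n$.\\

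\textbf{Calkin case}: $\Omega=\Sph$, the ideal $\N$ is generated by the sets $\{v:v(i)\neq0\}$ for $i\in\omega$, and $\lambda_B(v)=\|P_Bv\|^2$. Here $P_B$ is the projection onto the closed span of $B\cap\Sph$.\\

Put $[B>c]=\{x\in\Omega:\lambda_B(x)>c\}$, and define $[B<c]$ likewise. We write $o(1)$ for any function $f$ on $\Omega$ such that $\{x:|f(x)|>\varepsilon\}\in\N$ for all $\varepsilon>0$.

\begin{lemma}\label{weights}
The following hold:
\begin{enumerate}
\item $\lambda_B$ is monotone in $B$, and it is the pointwise supremum of $\lambda_y$ over finite $y\subseteq B$,
\item $\lambda_B=\lambda_{B-k}+o(1)$ for every $k$,
\item $\lambda_{A_{E\cup F}}=\lambda_{A_E}+\lambda_{A_F}+o(1)$ for disjoint $E,F$,
\item $\lambda_{A_F}+\lambda_{A_F^\perp}=1$,
\item if $E\neq\emptyset$ and $\zeta\notin E$, then there is a pattern $(L_0,L_1)$ carried by $E\cup\{\zeta\}$ such that for $i=0,1$
\[
\sqrt{2\lambda_{L_i}}\geq\sqrt{\lambda_{A_E}}-\sqrt{\lambda_{A_\zeta}}-o(1).
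\]
\end{enumerate}
\end{lemma}
\begin{proof}
In the density case (1)--(4) are clear. For (5), divide every $A_E\cap I_n$ between $L_0$ and $L_1$ as evenly as possible.

Consider the Calkin case. Item (1) is clear, and (2) holds because $P_B-P_{B-k}$ has finite rank. Weights are additive on orthogonal sets, so (3) follows from (2) and Lemma \ref{generic}(1).

For (4), let $v\in\Sph$. By Lemma \ref{generic}(2), $P_{A_F}v=P_yv$ for a finite $y\subseteq A_F$. So $v-P_{A_F}v$ has finite support and algebraic coordinates. It is therefore zero or a multiple of a vector from $A_F^\perp$, and hence it equals $P_{A_F^\perp}v$.

For (5), let $B=A_E\cap A_\zeta^\perp\cap\Sph$ and $B'=A_\zeta\cap\Sph$. Both sets are infinite, and $B$ is cofinite in $A_E\cap\Sph$. Split them into pairwise orthogonal finite pieces and apply the Gram--Schmidt process in each piece. This gives orthonormal bases $(u_j)_{j\in\omega}$ and $(u'_j)_{j\in\omega}$ of their closed spans. These bases lie in $\Sph$, and each $v\in W$ is orthogonal to almost all their members. Hence the sets
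\[
L_i=\{(u_j+(-1)^iu'_j)/\sqrt2:j\in\omega\}
\]
form a pattern carried by $E\cup\{\zeta\}$. By the triangle inequality,
\[
\sqrt{2\lambda_{L_i}(v)}=\Big(\sum_j|\langle v,u_j\rangle+(-1)^i\langle v,u'_j\rangle|^2\Big)^{1/2}\geq\sqrt{\lambda_B(v)}-\sqrt{\lambda_{A_\zeta}(v)}.
\]
Finally, $\lambda_B=\lambda_{A_E}+o(1)$ by (2).
\end{proof}

For $0<\rho<1$, call an ideal $\I$ on $\Omega$ \emph{$\rho$-free} if it is $F_\sigma$, it contains $\N$, and $[A_F<1-\rho]\notin\I$ for every $F$. Our second property is the following.

\begin{itemize}
\item[$(*)_2$] In both cases, if $\rho$ is rational and $\I$ is $\rho$-free, then $[A_\xi>\rho/20]\in\I$ for only countably many $\xi$.
\end{itemize}

\begin{proposition}\label{start}
$V_0$ satisfies $(*)_1$ and $(*)_2$.
\end{proposition}
\begin{proof}
Let a closed hereditary $C$ contain $A_a$ for all $a$ in an uncountable disjoint family $\T$, and take $F$ from Lemma \ref{closure}. Let $\mathcal O$ consist of the blocks of pairwise orthogonal subsets of $A_F^\perp$. Then $\emptyset\in\mathcal O\subseteq C$. If $y\in\mathcal O$ and $t$ avoids $F$, then for large $k$ the sets $t_i-k$ are pairwise orthogonal, contained in $A_F^\perp$ and orthogonal to all terms of $y$. So \eqref{unranked} holds and $C$ is not small.

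Suppose that $\rho$ and $\I$ violate $(*)_2$. Then a closed hereditary $D\subseteq\I$ contains $[A_\xi>\rho/20]$ for all $\xi$ in an uncountable set $\T$. Take $F$ from Lemma \ref{closure}, and let $e\subseteq[A_F<1-\rho]$ be finite. By Lemma \ref{weights}(1) and (4), $e\subseteq[y>\rho]$ for a finite $y\subseteq A_F^\perp$. As $y\subseteq A_\xi$ for some $\xi\in\T$, we get $e\in D$. Hence $[A_F<1-\rho]\in D$, a contradiction.
\end{proof}

We now show that $(*)_2$ gives the maximality we are after.

\begin{lemma}\label{exhaust}
Assume $(*)_2$. If $\I\supseteq\N$ is an $F_\sigma$-ideal on $\Omega$ and $c<1$, then $[A_E>c]\notin\I$ for some $E$.
\end{lemma}
\begin{proof}
Let $c^*\geq0$ be the supremum of those reals $c$ for which such an $E$ exists, and suppose that $c^*<1$. Choose a rational $\rho$ with $0<\rho<1-c^*$, put $\theta=\rho/20$, and choose $E$ with $D=[A_E>c^*-\theta/3]\notin\I$. For every $F$, the complement of $[A_F<1-\rho]$ is in $\I$. So the ideal $\{B:B\cap D\in\I\}$ is $\rho$-free. By $(*)_2$ there is $\xi\notin E$ with $D\cap[A_\xi>\theta]\notin\I$. By Lemma \ref{weights}(3), $[A_{E\cup\{\xi\}}>c^*+\theta/3]\notin\I$, contrary to the choice of $c^*$.
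\end{proof}

\begin{proposition}\label{maximal}
In every ccc extension of $V_0$ satisfying $(*)_2$, we have $\aaa^*=\omega_1$, and $\aaa(\J)=\omega_1$ for every tall density ideal $\J$.
\end{proposition}
\begin{proof}
Let $\J$ be given by $(J_n,\mu_n)_n$ and put $\varepsilon_n=\max_i\mu_n(\{i\})$. Choose a nondecreasing surjection $n\mapsto k_n$ of $\omega$ onto $\omega$ with $2^{k_n}\varepsilon_n\to0$. Cut $J_n$ into $2^{k_n}$ possibly empty pieces whose measures differ from $2^{-k_n}$ by at most $\varepsilon_n$, and send the pieces to distinct points of $I_{k_n}$. This defines a finite-to-one map $g:\omega\to\omega$ such that
\[
|\mu_n(g^{-1}[B])-\lambda_B(k_n)|\leq2^{k_n}\varepsilon_n\quad\text{for all $B\subseteq W$ and $n\in\omega$}.
\]
By Lemma \ref{generic}, the sets $g^{-1}[A_\xi]$ are almost disjoint and not in $\J$. Let $X\notin\J$, and take $\varepsilon>0$ such that $D=\{n:\mu_n(X)>\varepsilon\}$ is infinite. Apply Lemma \ref{exhaust} to the ideal of sets almost disjoint from $\{k_n:n\in D\}$. We get $E$ such that $\lambda_{A_E}(k_n)>1-\varepsilon/2$ for infinitely many $n\in D$. Then $\limsup_n\mu_n(X\cap g^{-1}[A_E])\geq\varepsilon/2$, so $X\cap g^{-1}[A_\xi]\notin\J$ for some $\xi\in E$.

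The projections $P_{A_\xi}$ have infinite rank and are almost orthogonal, again by Lemma \ref{generic}. Let $P$ be a projection of infinite rank. Choose unit vectors $x_n\in\ran P$ and $v_n\in\Sph$ which vanish on the first $n$ coordinates and satisfy $\|x_n-v_n\|\to0$. Apply Lemma \ref{exhaust} to the ideal of sets which contain $v_n$ for only finitely many $n$. We get $E$ such that $\lambda_{A_E}(v_n)>1/2$ infinitely often. By Lemma \ref{weights}(3), there is $\xi\in E$ for which $\|P_{A_\xi}x_n\|$ does not tend to $0$. Since $x_n\to0$ weakly, $P_{A_\xi}P$ is not compact.
\end{proof}

\section{Ranks and ultrafilters}

Throughout this section we work in a ccc extension of $V_0$ which satisfies CH and $(*)_1$. We fix an $F_\sigma$-ideal $\J$ on $\omega$ and an infinite $\J$-antichain $\B$. Our aim is to build a suitable ultrafilter disjoint from $\J\cup\B$. Names for its Mathias forcing will be represented by the following objects.

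\begin{definition}
A \emph{scheme} of arity $r\geq0$ is a closed hereditary set $K\subseteq\PP(\omega)\times\PP(W)^r$. For $t\in\PP(W)^r$ we put $K(t)=\{X:(X,t)\in K\}$.
\end{definition}

Note that $K(t)$ decreases as $t$ increases. A scheme of arity $0$ is just a closed hereditary subset of $\PP(\omega)$.

\begin{definition}
Let $\U$ be an ultrafilter on $\omega$ and let $K$ be a scheme of positive arity. For finite $s\subseteq\omega$ and a block $y$, the \emph{$(\U,F)$-rank for $K$} of $(s,y)$ is defined by recursion:
\begin{itemize}
\item[--] $(s,y)$ has rank $0$ if $(s,y)\notin K$,
\item[--] $(s,y)$ has rank $\gamma>0$ if it has no smaller rank and there is a pattern $t$ avoiding $F$ such that, for all $k\in\omega$ and $X\in\U$, there are a finite $s'\subseteq X$ and a block $z\subseteq t-k$ for which $(s\cup s',y\cup z)$ has rank less than $\gamma$.
\end{itemize}
Such a $t$ is a \emph{witness} for $(s,y)$. We call $K$ \emph{$\U$-small} if $(\emptyset,\emptyset)$ has a $(\U,F)$-rank for every $F$.
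\end{definition}

\begin{lemma}\label{easy}
Let $K$ be a scheme of arity $r\geq1$.
\begin{enumerate}
\item Suppose that for every $F$ there is a pattern $t$ avoiding $F$ such that $K(t-k)\cap\U=\emptyset$ for all $k$. Then $K$ is $\U$-small.
\item If $K$ is $\U$-small, $\sigma:r\to n$ is injective and $k_0\in\omega$, then the scheme of arity $n$ given by $K'(t)=K((t\circ\sigma)-k_0)$ is $\U$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), for $X\in\U$ and $k\in\omega$ there are a finite $s\subseteq X$ and a block $z\subseteq t-k$ with $(s,z)\notin K$, because $K$ is closed. So $(\emptyset,\emptyset)$ has rank at most $1$.

For (2), we check by induction on the rank of $(s,(y\circ\sigma)-k_0)$ for $K$ that $(s,y)$ has a rank for $K'$. For rank $0$ this is the definition of $K'$. For positive rank, place a witness on the coordinates $\ran\sigma$, leave the other coordinates empty, and use $\max\{k,k_0\}$ in place of $k$.
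\end{proof}

For schemes $K_0,\dots,K_{m-1}$ of arity $n$, let $\Cov(K_0,\dots,K_{m-1})$ be the set of all $t\in\PP(W)^n$ such that $\omega=\bigcup_{j<m}X_j$ for some $X_j\in K_j(t)$. This set is hereditary, and it is closed by compactness. The next lemma is our main rank argument.

\begin{lemma}\label{cover}
If $K_0,\dots,K_{m-1}$ are $\U$-small, then $C=\Cov(K_0,\dots,K_{m-1})$ is small.
\end{lemma}
\begin{proof}
Suppose that $\emptyset$ has no $F$-rank for $C$, and let $\mathcal O$ be the family of blocks with no $F$-rank. For every $j<m$, every $F'$ and every pair of positive $(\U,F')$-rank for $K_j$, fix a witness and a finite set disjoint from $F'$ which carries it.

Call a sequence of pairs $((s_j,y^j))_{j<m}$ a \emph{task} if the following recursion can be completed. Put $F_0=F$. Given $F_j$, require that $(s_j,y^j)$ has a positive $(\U,F_j)$-rank for $K_j$. Let $t^j$ be its witness, and let $F_{j+1}$ be the union of $F_j$ and the set chosen to carry $t^j$. There are only countably many tasks.

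Fix a task. By Lemma \ref{patterns}, $t=\bigcup_{j<m}t^j$ is a pattern avoiding $F$. We claim that for every $k$ there is a block $z\subseteq t-k$ with the following property:
\begin{itemize}
\item[$(\dagger)$] whenever $\omega=\bigcup_{j<m}X_j$, there are $j<m$, a finite $s'\subseteq X_j$ and $z'\subseteq z$ such that $(s_j\cup s',y^j\cup z')$ has smaller $(\U,F_j)$-rank for $K_j$ than $(s_j,y^j)$.
\end{itemize}
Indeed, in any one cover some $X_j$ belongs to $\U$, and this gives suitable $s'$ and $z'\subseteq t^j-k$. The condition $s'\subseteq X_j$ is open and the space of covers is compact. So finitely many blocks $z'$ suffice, and we let $z$ be their union.

Go through all the tasks, using \eqref{unranked} to choose $k$ each time. We obtain an increasing sequence of blocks from $\mathcal O$ whose union $y^*$ contains, for every task, a block satisfying $(\dagger)$. Since $C$ is closed, $y^*\in C$. Take a cover of $\omega$ by sets $X_j\in K_j(y^*)$.

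We now define one particular task. Given $F_j$, choose $(s_j,y^j)$ of least $(\U,F_j)$-rank for $K_j$ among the pairs with $s_j\subseteq X_j$ and $y^j\subseteq y^*$. This is possible because $(\emptyset,\emptyset)$ has a rank. The least rank is positive, because $(X_j,y^*)\in K_j$ and $K_j$ is hereditary. For this task, $(\dagger)$ contradicts the minimality of one of the chosen pairs.
\end{proof}

For a scheme $K$ of arity $r$ and $\delta<\omega_1$, put
\[
K[\delta]=\bigcup\{K(A_a-k):k\in\omega\text{ and $a$ is an $r$-tuple above }\delta\}.
\]
For $r=0$ this is $K$ itself.

\begin{definition}
A proper ideal $\K\supseteq\J$ on $\omega$ is \emph{admissible} if it is generated by $\B$ together with countably many families of the form $K[\delta]$.
\end{definition}

Since $\B$ is an infinite $\J$-antichain, the ideal generated by $\J\cup\B$ is proper, and hence admissible. The next lemma reduces uncountably many members of an admissible ideal to one scheme, at the price of intersecting them in pairs.

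\begin{lemma}\label{reduce}
Let $\K$ be admissible and $r\geq1$. For $\alpha<\omega_1$ let $X_\alpha\in\K$, and let $a_\alpha$ be pairwise disjoint $r$-tuples. Then there are $n\geq2r$, a scheme $H$ of arity $n$ and an uncountable family $\T$ of pairwise disjoint $n$-tuples such that for every $d\in\T$:
\begin{enumerate}
\item $H(A_d-k)\subseteq\K$ for all $k$,
\item there are $\alpha\neq\beta$ such that $d$ begins with $a_\alpha{}^\frown a_\beta$ and $X_\alpha\cap X_\beta\in H(A_d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a countable list of families $K[\delta]$ which generate $\K$ together with $\B$. We may assume that their union contains $\J$. Choose finite $\B_\alpha\subseteq\B$ such that $X_\alpha\setminus\bigcup\B_\alpha$ is in the ideal generated by the list. After thinning out, the $\B_\alpha$ form a $\Delta$-system with root $\B^*$. Add $\PP(\bigcup\B^*)$ to the list. Distinct members of $\B$ intersect in a member of $\J$, so for $\alpha\neq\beta$ the set $X_\alpha\cap X_\beta$ is in the ideal generated by the list.

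Split the indices into disjoint pairs $\{\alpha_\gamma,\beta_\gamma\}$, $\gamma<\omega_1$, and put $c_\gamma=a_{\alpha_\gamma}{}^\frown a_{\beta_\gamma}$. After thinning out again, there are $k_0\in\omega$ and members $K_j[\delta_j]$, $j<m$, of the list such that for every $\gamma$
\[
X_{\alpha_\gamma}\cap X_{\beta_\gamma}=\bigcup_{j<m}Y_{\gamma,j},\qquad Y_{\gamma,j}\in K_j(A_{b_{\gamma,j}}-k_0),
\]
where $b_{\gamma,j}$ is a tuple above $\delta_j$. We may assume that the sets $\ran c_\gamma\cup\bigcup_j\ran b_{\gamma,j}$ form a $\Delta$-system whose root is disjoint from all $c_\gamma$. Let $u$ enumerate the root, and let $d_\gamma$ enumerate the rest of the $\gamma$-th set, beginning with $c_\gamma$. Finally, we may assume that all $d_\gamma$ have the same length $n$, and that $b_{\gamma,j}=(u^\frown d_\gamma)\circ\sigma_j$ with $\sigma_j$ independent of $\gamma$.

Put $\T=\{d_\gamma:\gamma<\omega_1\}$ and
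\[
H(t)=\Big\{\bigcup_{j<m}Y_j:\ Y_j\in K_j\big(((A_u{}^\frown t)\circ\sigma_j)-k_0\big)\text{ for all }j<m\Big\}.
\]
This is a scheme, and (2) holds. For $t=A_{d_\gamma}-k$, each $Y_j$ above belongs to $K_j(A_{b_{\gamma,j}}-\max\{k,k_0\})\subseteq\K$. This gives (1).
\end{proof}

\begin{lemma}\label{extend}
Let $\K$ be admissible and disjoint from an ultrafilter $\U$, and let $K$ be $\U$-small. Then $\K\cup K[\delta]$ generates a proper ideal for some $\delta<\omega_1$.
\end{lemma}
\begin{proof}
Suppose not. For every $\delta$, finitely many members of $K[\delta]$ cover the complement of a member of $\K$. They involve finitely many ordinals above $\delta$, which we collect in one tuple. By recursion and thinning out, we get pairwise disjoint $r$-tuples $a_\alpha$ and sets $X_\alpha\in\K$ for $\alpha<\omega_1$, together with fixed $k_0$ and injections $\sigma_i$, $i<l$, such that
\[
\omega\setminus X_\alpha=\bigcup_{i<l}X_{\alpha,i},\qquad X_{\alpha,i}\in K((A_{a_\alpha}\circ\sigma_i)-k_0).
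\]
Take $n$, $H$ and $\T$ from Lemma \ref{reduce}. Every $F$ is disjoint from some $d\in\T$, so $H$ is $\U$-small by Lemma \ref{easy}(1). Put $\sigma_{l+i}(j)=r+\sigma_i(j)$ for $i<l$. By Lemma \ref{easy}(2), the schemes $K_i(t)=K((t\circ\sigma_i)-k_0)$, $i<2l$, of arity $n$ are $\U$-small. Hence $\Cov(H,K_0,\dots,K_{2l-1})$ is small by Lemma \ref{cover}. But it contains $A_d$ for every $d\in\T$, since
\[
\omega=(X_\alpha\cap X_\beta)\cup(\omega\setminus X_\alpha)\cup(\omega\setminus X_\beta).
\]
This contradicts $(*)_1$.
\end{proof}

We can now construct the ultrafilter.

\begin{proposition}\label{ultra}
There is an ultrafilter $\U$ on $\omega$, disjoint from $\J\cup\B$, such that:
\begin{enumerate}
\item if $K$ is $\U$-small, then $K[\delta]\cap\U=\emptyset$ for some $\delta<\omega_1$,
\item if $K$ has arity $1$ and is not $\U$-small, then there is an admissible $\K$ disjoint from $\U$ such that, for all but finitely many $\xi$, the ideal generated by $\K\cup\bigcup_kK(A_\xi-k)$ is improper.
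\end{enumerate}
\end{proposition}
\begin{proof}
We build an increasing continuous chain $(\K_\alpha)_{\alpha<\omega_1}$ of admissible ideals, starting from the ideal generated by $\J\cup\B$. By CH, we can assign one successor step to each of the following requirements.
\begin{itemize}
\item[--] For a scheme $K$: if $\K_\alpha\cup K[\delta]$ generates a proper ideal for some $\delta$, let $\K_{\alpha+1}$ be such an ideal.
\item[--] For a scheme $K$ of arity $1$ and a finite $F$: if $\K_\alpha\cup\bigcup_kK(A_\xi-k)$ generates a proper ideal for some $\xi\notin F$, let $\K_{\alpha+1}$ be such an ideal.
\end{itemize}
If the requirement cannot be met, put $\K_{\alpha+1}=\K_\alpha$. Steps of the second kind preserve admissibility, because each $K(A_\xi-k)$ is a scheme of arity $0$.

At the step for the scheme $\PP(X)$, either $X$ is added or $\omega\setminus X$ is already in the ideal. So the union of the chain is a maximal ideal. Let $\U$ be the dual ultrafilter. If $K$ is $\U$-small, then its requirement of the first kind was met, by Lemma \ref{extend}. This gives (1). If $K$ has arity $1$ and is not $\U$-small, then by Lemma \ref{easy}(1) one of its requirements of the second kind was not met. The ideal $\K_\alpha$ at that step satisfies (2).
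\end{proof}

\section{Antichain numbers of $\PP(\omega)/\Z$ and Mathias forcing}

In this section we show that $(*)_1$ and $(*)_2$ survive an iteration which destroys the maximality of all small antichains modulo $F_\sigma$-ideals.

\begin{definition}
For an ultrafilter $\U$, the forcing $\M(\U)$ consists of pairs $(s,X)$, where the \emph{stem} $s$ is a finite subset of $\omega$ and $X\in\U$. We put $(s',X')\leq(s,X)$ if $s\subseteq s'\subseteq s\cup X$ and $X'\subseteq X$.
\end{definition}

This forcing is $\sigma$-centered. We will use two observations repeatedly:
\begin{itemize}
\item[--] $(s,X)$ is compatible with every condition whose stem is $s\cup s'$ with $s'\subseteq X$,
\item[--] if $p$ has stem $s$ and $X\in\U$, then every set dense below $p$ contains an extension of $p$ whose stem is $s\cup s'$ with $s'\subseteq X$.
\end{itemize}
In the next two lemmas the ground model is a ccc extension of $V_0$ satisfying CH, $(*)_1$ and $(*)_2$, and $\U$ is given by Proposition \ref{ultra}.

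\begin{lemma}\label{stepone}
$\M(\U)$ forces $(*)_1$.
\end{lemma}
\begin{proof}
Let $\dot C$ be a name for a small subset of $\PP(W)^r$. For a stem $s_0$, let $K_{s_0}$ consist of those $(X,t)$ for which there are no finite $s\subseteq X$ and block $y\subseteq t$ such that some condition with stem $s_0\cup s$ forces $y\notin\dot C$. This is a scheme. We show that it is $\U$-small.

Fix $F$, and call a pair \emph{ranked} if it has a $(\U,F)$-rank for $K_{s_0}$. Using the empty pattern, we see that
\begin{equation}\label{empty}
\begin{gathered}
\text{if every $X\in\U$ has a finite subset $s'$ with $(s\cup s',y)$ ranked,}\\
\text{then $(s,y)$ is ranked.}
\end{gathered}
\end{equation}
We prove the following by induction on $\gamma$: if a condition $p$ with stem $s_0\cup s$ forces that $y$ has $F$-rank $\gamma$ for $\dot C$, then $(s,y)$ is ranked.

If $\gamma=0$, then $(s,y)\notin K_{s_0}$. Let $\gamma>0$ and $X\in\U$. There are a pattern $t$ avoiding $F$ and $q\leq p$ with stem $s_0\cup s\cup s'$, $s'\subseteq X$, such that $q$ forces that $t$ witnesses the rank of $y$. Let $k\in\omega$ and $X'\in\U$. Extend $q$, adding to its stem a set $s''\subseteq X'$, so as to decide a block $z\subseteq t-k$ and an ordinal less than $\gamma$ which is the rank of $y\cup z$. By the inductive hypothesis, $(s\cup s'\cup s'',y\cup z)$ is ranked. As $k$ and $X'$ were arbitrary, $(s\cup s',y)$ is ranked. As $X$ was arbitrary, $(s,y)$ is ranked by \eqref{empty}.

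The conditions deciding the $F$-rank of $\emptyset$ are dense. So $(\emptyset,\emptyset)$ is ranked by \eqref{empty}, and $K_{s_0}$ is $\U$-small.

By Proposition \ref{ultra}(1), there is $\delta<\omega_1$ such that $K_{s_0}[\delta]\cap\U=\emptyset$ for all $s_0$. If $(s_0,X)$ forced $A_a\in\dot C$ for some $a$ above $\delta$, then $X$ would belong to $K_{s_0}(A_a)\cap\U$. Hence it is forced that $A_a\notin\dot C$ for all $a$ above $\delta$.
\end{proof}

In the next proof, Lemma \ref{reduce} makes us deal with two members of the generic family at the same points of $\Omega$. Lemma \ref{weights}(5) provides room for both.

\begin{lemma}\label{steptwo}
$\M(\U)$ forces $(*)_2$.
\end{lemma}
\begin{proof}
Suppose not. By Theorem \ref{mazur}, there are a condition $p$, a rational $\rho$ and a name $\dot\phi$ for an integer valued lower semicontinuous submeasure on $\Omega$, such that $p$ forces that $\Fin(\dot\phi)$ is $\rho$-free and violates $(*)_2$. Put $\theta=\rho/20$. There are a stem $s_0$ and $m\in\omega$ such that, for uncountably many $\xi$, some $(s_0,Y_\xi)\leq p$ forces $\dot\phi([A_\xi>\theta])\leq m$.

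For $X\subseteq\omega$ and $B\subseteq\Omega$, let $\psi_X(B)$ be the supremum of the numbers $\nu(B\cap e)$, where $e\subseteq\Omega$ is finite, $\nu:\PP(e)\to\omega$, and some condition with stem $s_0\cup s$, $s\subseteq X$, forces $\dot\phi|_{\PP(e)}=\nu$. Each $\psi_X$ is monotone and subadditive. For every $m'$, the set $\{(X,B):\psi_X(B)\leq m'\}$ is closed and hereditary. Some condition with stem $s_0$ extends $p$, and $p$ forces $\rho$-freeness, so
\begin{equation}\label{free}
\psi_X([A_F<1-\rho]\setminus N)=\infty\quad\text{for all $X\in\U$, all $N\in\N$ and all $F$.}
\end{equation}

By Lemma \ref{weights}(1), $K=\{(X,L):\psi_X([L>\theta])\leq m\}$ is a scheme of arity $1$. We have $Y_\xi\in K(A_\xi)\cap\U$ for uncountably many $\xi$. So $K$ is not $\U$-small, by Proposition \ref{ultra}(1). Take $\K$ from Proposition \ref{ultra}(2). There are $k_0,l\in\omega$, distinct ordinals $\xi_\alpha$ and sets $X_\alpha\in\K$, $\alpha<\omega_1$, such that $\omega\setminus X_\alpha$ is a union of $l$ members of $K(A_{\xi_\alpha}-k_0)$.

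Apply Lemma \ref{reduce} with $r=1$ to get $n$, $H$ and $\T$. Let $C$ consist of those $t\in\PP(W)^n$ for which $\omega$ is the union of one member of $H(t)$, $l$ members of $K(t_0-k_0)$ and $l$ members of $K(t_1-k_0)$. This closed hereditary set contains $A_d$ for every $d\in\T$. By $(*)_1$, there is $F$ such that $\emptyset$ has no $F$-rank for $C$. Fix $d\in\T$ disjoint from $F$ and put $F'=F\cup\ran d$. Let $\LL$ be the ideal generated by $\bigcup_kH(A_d-k)$. It is $F_\sigma$ and contained in $\K$, so it is disjoint from $\U$.

Let $\I$ consist of those $B\subseteq\Omega$ for which there are $N\in\N$ and finitely many sets $Z_i\subseteq\omega$ such that
\[
\omega\setminus\bigcup_iZ_i\in\LL\qquad\text{and}\qquad\psi_{Z_i}(B\setminus N)<\infty\text{ for all }i.
\]
This family is hereditary and contains $\N$. It is closed under unions: given witnesses for $B$ and $B'$, use $N\cup N'$ and the sets $Z_i\cap Z'_j$. It is $F_\sigma$, being a countable union of projections of compact sets. One of the sets $Z_i$ always belongs to $\U$, so by \eqref{free} the ideal $\I$ is $\rho$-free.

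We claim that
\begin{equation}\label{halves}
[L_0>2\theta]\cap[L_1>2\theta]\in\I\quad\text{for every pattern $(L_0,L_1)$ avoiding $F'$.}
\end{equation}
By Lemma \ref{patterns}, $t=A_d\cup(L_0,L_1,\emptyset,\dots,\emptyset)$ is a pattern avoiding $F$. By \eqref{unranked} and the closedness of $C$, we have $t-k\in C$ for some $k\geq k_0$. Now $H(t-k)\subseteq H(A_d-k)\subseteq\LL$ and $K(t_i-k)\subseteq K(L_i-k)$ for $i=0,1$. So the cover witnessing $t-k\in C$ shows that $[L_0-k>\theta]\cap[L_1-k>\theta]\in\I$. Lemma \ref{weights}(2) gives \eqref{halves}.

Apply Lemma \ref{exhaust} to the ideal $\{B:B\cap[A_{F'}<1-\rho]\in\I\}$. We get $E'$ with
\[
[A_{E'}>1-\theta]\cap[A_{F'}<1-\rho]\notin\I.
\]
Put $E=E'\setminus F'$. On the displayed set we have $\lambda_{A_E}>19\theta-o(1)$, by Lemma \ref{weights}(3). Hence $[A_E>18\theta]\notin\I$, and in particular $E\neq\emptyset$.

Choose $\zeta\notin E\cup F'$ and take $(L_0,L_1)$ from Lemma \ref{weights}(5). Both $(A_E,A_\zeta)$ and $(L_0,L_1)$ are patterns avoiding $F'$. By \eqref{halves} for the first of them, the part of $[A_E>18\theta]$ where $\lambda_{A_\zeta}>2\theta$ belongs to $\I$. On the remaining part,
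\[
\sqrt{2\lambda_{L_i}}\geq\sqrt{18\theta}-\sqrt{2\theta}-o(1)=\sqrt{8\theta}-o(1)\qquad(i=0,1).
\]
So this part is contained, modulo $\N$, in $[L_0>2\theta]\cap[L_1>2\theta]$, and it belongs to $\I$ by \eqref{halves}. Thus $[A_E>18\theta]\in\I$, a contradiction.
\end{proof}

It remains to deal with limit stages.

\begin{lemma}\label{limit}
Let $(V_\alpha)_{\alpha\leq\gamma}$ be the models given by a finite support iteration of ccc forcings over $V_0$, where $\gamma$ is a limit ordinal. If $(*)_1$ and $(*)_2$ hold in $V_\alpha$ for all $\alpha<\gamma$, then they hold in $V_\gamma$.
\end{lemma}
\begin{proof}
If $\gamma$ has uncountable cofinality, then a counterexample $C$ or $\I$ is coded in some $V_\alpha$ with $\alpha<\gamma$. Smallness, $\rho$-freeness and membership in these sets are absolute, so it is already a counterexample there.

Suppose that $\gamma$ has countable cofinality. Then every set of tuples in $V_\gamma$ is a countable union of sets from earlier models. So every uncountable one has an uncountable subset in an earlier model.

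Let $C\in V_\gamma$ be closed and hereditary, with $A_a\in C$ for all $a$ in an uncountable disjoint family $\T$. We may assume that $\T\in V_\alpha$ for some $\alpha<\gamma$. The least closed hereditary set containing $\{A_a:a\in\T\}$ is coded in $V_\alpha$, so it is not small. It is contained in $C$, so $C$ is not small either.

Let $\rho$ and $\I$ violate $(*)_2$ in $V_\gamma$. A closed hereditary subset of $\I$ contains $[A_\xi>\rho/20]$ for all $\xi$ in an uncountable set $\T$, and again we may assume that $\T\in V_\alpha$. The ideal generated by $\N$ and the closure of $\{[A_\xi>\rho/20]:\xi\in\T\}$ is $F_\sigma$ and coded in $V_\alpha$. It is contained in $\I$, hence $\rho$-free. This contradicts $(*)_2$ in $V_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The model $V_0$ satisfies CH and $2^{\omega_1}=\omega_2$. Over it we define a finite support iteration of length $\omega_2$, with intermediate models $V_\alpha$. At stage $\alpha$, a bookkeeping function provides an $F_\sigma$-ideal $\J_\alpha$ and an infinite $\J_\alpha$-antichain $\B_\alpha$ in $V_\alpha$. We force with $\M(\U_\alpha)$, where $\U_\alpha$ is given by Proposition \ref{ultra} for this pair. The iterands are ccc and have size $\omega_1$, so CH holds in $V_\alpha$ for $\alpha<\omega_2$. By Proposition \ref{start} and Lemmas \ref{stepone}, \ref{steptwo} and \ref{limit}, the properties $(*)_1$ and $(*)_2$ hold at every stage. Thus the construction can be continued, and both hold in $V_{\omega_2}$. Proposition \ref{maximal} gives the first two items of the theorem.

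In $V_{\omega_2}$ we have $\ccc\leq\omega_2$, and every set of $\omega_1$ reals belongs to an earlier model. So the usual bookkeeping ensures that every pair $(\J,\B)$ of the final model, with $\J$ an $F_\sigma$-ideal and $\B$ a $\J$-antichain of size $\omega_1$, occurs as some $(\J_\alpha,\B_\alpha)$. Let $X_\alpha$ be the union of the stems in the generic filter for $\M(\U_\alpha)$. It is almost contained in every member of $\U_\alpha$, and hence almost disjoint from every member of $\B$. Write $\J=\Fin(\phi)$ with $\phi$ coded in $V_\alpha$. Every member of $\U_\alpha$ has finite subsets of arbitrarily large submeasure, so $\phi(X_\alpha)=\infty$ by density. Therefore $\B$ is not maximal, and $\aaa(\J)=\ccc=\omega_2$.

Finally, no set from $V_\alpha$ splits $X_\alpha$, so $\sss=\omega_2$. Theorem \ref{fs} gives $\bbb=\omega_1$.
\end{proof}

Raghavan and Stepr\=ans \cite{RS} asked about the possible values of $\aaa(\J)$ for $F_\sigma$-ideals, and in particular for the summable ideal $\I_{1/n}$. Theorem \ref{main} shows that all these numbers can lie strictly above $\bbb$ and $\aaa(\Z)$. It does not separate any of them from $\aaa$. In particular, it does not decide the problem from \cite{FS} of whether $\aaa(\J)\leq\aaa$ for every analytic $P$-ideal, and it leaves the following open.

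\begin{question}
Is $\aaa(\I_{1/n})<\aaa$ consistent?
\end{question}

By Theorem \ref{rs}, our model satisfies $\aaa(\Fin\times\Fin)=\omega_2$. A positive answer to the next question would need a construction which keeps $\sss$ small.

\begin{question}(Brendle, T\"ornquist; see \cite{RS})
Is $\aaa(\Fin\times\Fin)<\aaa$ consistent?
\end{question}

\end{document}
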